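\documentclass[preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

\begin{document}

\title{The axial charges of the proton from the full axial current in an extended chiral constituent quark model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the Dirac axial current in closed form in the $uud+uudq\bar q$ proton of the extended chiral constituent quark model. Earlier calculations in this model kept part of the state produced by the $^3P_0$ operator and counted quark spins configuration by configuration. Our formula contains the whole state, all interference terms, the relativistic spinor factors and the transition between three and five quarks. The transition term acts mainly on the $d$ quark and can remove the factor of two by which $\Delta d$ was missed. We keep the published energy parameters, fix the pair-creation strength by $\bar d-\bar u$, adjust one oscillator parameter to $g_A^{(3)}$ and choose the sign of the coupling. This gives $\Delta u=0.836$, $\Delta d=-0.433$ and $\Delta s=-0.024$, or $g_A^{(3)}=1.27$, $g_A^{(8)}=0.45$ and $g_A^{(0)}=0.38$. The largest deviation of a flavor contribution from physical-point lattice QCD falls from about $0.2$ to $0.03$.
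\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Since the EMC measurement~\cite{EMC} it has been known that quark spins supply only part of the proton spin. Neutron decay gives $g_A^{(3)}=1.2754(13)$~\cite{PDG}. With the flavor-SU(3) value $g_A^{(8)}=0.585(25)$, COMPASS finds $g_A^{(0)}=0.32(2)(4)(5)$~\cite{COMPASS}. The static three-quark values are $5/3$, $1$ and $1$. The sea asymmetry $\bar d-\bar u=0.118(12)$~\cite{E866} shows independently that the proton contains nonperturbative quark-antiquark pairs. Lattice QCD now determines the separate flavor contributions at the physical pion mass and in the continuum limit~\cite{ETM20,ETM26,Mainz}.

On the phenomenological side, the charges have been studied in the cloudy bag model~\cite{CBM}, in chiral effective theory~\cite{ChPT} and in the unquenched quark model~\cite{UQM}. A second line of work uses compact five-quark components~\cite{ZouRiska}, most recently with $\sigma$ and $\pi$ transition operators~\cite{MSZ,HSWZ}. In the extended chiral constituent quark model (E$\chi$CQM) of An and Saghai~\cite{AS12}, such components are created by the $^3P_0$ mechanism~\cite{LOPR}. Wang, Li, An and Xie~\cite{WLAX} computed the proton axial charges in this model, and Qi {\it et al.}~\cite{Qi} extended the calculation to the baryon octet. Their two sets of wave functions give $g_A^{(3)}=1.096$ and $0.935$. In both sets $\Delta d$ is about half the measured value.

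These calculations make three approximations. The two couplings $J=0,1$ of the four-quark spin to the orbital angular momentum are treated as alternatives, although the $^3P_0$ operator produces both. All non-diagonal matrix elements are dropped. The axial current is replaced by the Pauli spin, which removes the part of the current that creates a $P$-wave pair. That part contributes at first order in the five-quark amplitude.

Such transition terms were considered for the strangeness form factors of one or two $uuds\bar s$ configurations by Riska and Zou~\cite{RZ} and by Kiswandhi, Lee and Yang~\cite{KLY}. In the E$\chi$CQM they were computed for the strange vector current~\cite{AS13}. The reduction of axial charges by quark motion is also long familiar~\cite{CC,CBM}. Here we remove all three approximations together, for every flavor and all 17 configurations. The result is Eq.~(\ref{main}), which holds for arbitrary configuration energies above the proton mass. To our knowledge it has not been given before.

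Section~\ref{frame} constructs the wave function and derives the formula. Section~\ref{num} contains the numerical results and their limitations, and Sec.~\ref{conc} is a summary.

\section{Framework}
\label{frame}

We build the proton state in Sec.~\ref{state}, reduce the axial charges to spin-flavor traces in Sec.~\ref{axial}, and evaluate the traces in Sec.~\ref{traces}.

\subsection{The E$\chi$CQM wave function}
\label{state}

Write the constituent quark field as $\psi(\bm p)=u_+B(\bm p)+u_-D^\dagger(\bm p)$, with $E=\sqrt{m^2+p^2}$ and
\begin{equation}
u_+=\sqrt{\frac{E+m}{2E}}\begin{pmatrix}1\\ \frac{\bm\sigma\cdot\bm p}{E+m}\end{pmatrix},\qquad
u_-=\sqrt{\frac{E+m}{2E}}\begin{pmatrix}-\frac{\bm\sigma\cdot\bm p}{E+m}\\ 1\end{pmatrix}.
\label{spinors}
\end{equation}
The operator $D^\dagger(\bm p)$ empties a negative-energy state and so creates an antiquark of momentum $-\bm p$. The $^3P_0$ operator is the pair-creating part of $g\int\bar\psi\psi$~\cite{ABS}. We have $\bar u_+u_-=-\bm\sigma\cdot\bm p/E$, and the model replaces $g/E$ by a flavor-independent constant:
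\begin{equation}
\hat T=-\gamma\int d^3p\;B^\dagger\,\bm\sigma\cdot\bm p\,D^\dagger .
\label{T}
\end{equation}
This definition gives a meaning to the sign $\eta=\mathrm{sgn}\,\gamma$, on which no probability depends.

The three-quark state $|N\rangle$ is the SU(6) proton with spin up. The Gaussians for $\nu=3,5$ particles, normalized with the measure $\delta(\sum\bm p_i)\prod d^3p_i$, are
\begin{equation}
\phi_\nu=\nu^{3/4}(\pi\omega_\nu^2)^{-3(\nu-1)/4}\exp\Big(-\sum_ip_i^2/2\omega_\nu^2\Big).
\end{equation}
As in Ref.~\cite{AS12}, the five-quark states lie in the lowest $P$ shell. Particle 5 is the antiquark. For $\xi\in\mathbb R^5$ with $\sum\xi_i=0$, and a Cartesian index $j$, put
\begin{equation}
|\xi,j\rangle=\frac{\sqrt2}{\omega_5}\sum_i\xi_i\,p_i^j\,\phi_5,\qquad
\langle\xi,j|\zeta,l\rangle=\xi\cdot\zeta\,\delta_{jl}.
\end{equation}
Let $e_i$ be the unit vectors of $\mathbb R^5$, and let $\bar e=(e_1+\dots+e_4)/4$.

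Consider a pair operator $\int d^3p\,K(p)\,p^jB^\dagger MD^\dagger$ with a spin-flavor matrix $M$. Acting on $|N\rangle$, it creates a pair with $\bm p_4=-\bm p_5=\bm k$. In the overlap with $|\xi,l\rangle$ the terms linear in $\bm p_{1,2,3}$ integrate to zero, which leaves $(\xi_4-\xi_5)k^l$. The projection on the $P$ shell is therefore the orbital state $|(e_4-e_5)/\sqrt2,j\rangle$ multiplied by
\begin{equation}
v[K]=C_{35}\Big(\frac53\Big)^{3/4}\frac{2}{3\omega_5}\int\frac{d^3k\,e^{-k^2/\omega_5^2}}{(\pi\omega_5^2)^{3/2}}\,k^2K(k),\qquad
C_{35}=\Big(\frac{2\omega_3\omega_5}{\omega_3^2+\omega_5^2}\Big)^3 .
\label{overlap}
\end{equation}
The row index of $M$ belongs to quark 4 and its column index to the antiquark. A sum over antiquark states is thus a trace over quark 4. For a spin-flavor operator on the four quarks we define
\begin{equation}
\lla O\rra=4\,\mathrm{Tr}_4\langle N|O|N\rangle .
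\end{equation}

The four-quark spin-flavor states fall into the twelve channels $c$ of Table~\ref{chan}, with projectors $\Pi_c$ and spins $S_c=0,1$. Let $F_i^f$ project quark $i$ on flavor $f$. Between proton states and at fixed flavor of quark 4, $\Pi_c$ is proportional to the projector of two spins $1/2$ on $S_c$. Hence
\begin{equation}
\lla\Pi_cF_4^f\rra=(2S_c+1)\,n_c\pi_c^f,\qquad
\lla\Pi_c\sigma_4^zF_4^f\rra=(2S_c-1)\,n_c\pi_c^f .
\label{basic}
\end{equation}
Here $\pi_c^f$ is the probability that the pair has flavor $f$. It is $\pi^d=1$ for four-quark isospin $I=0$, $(\pi^u,\pi^d)=(2/3,1/3)$ for $I=1$, and $\pi^s=1$ for $I=1/2$. The weights $n_c$ are derived in Sec.~\ref{traces}.

\begin{table}[t]
\caption{Four-quark channels. Channels 1--5 have a light pair and channels 6--12 a strange pair. The second column gives the configuration numbers of Ref.~\cite{WLAX}; where there are two, they have orbital symmetry $[31]$ and $[4]$, respectively. The last three columns are used in Sec.~\ref{num}.}
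\label{chan}
\begin{ruledtabular}
\begin{tabular}{cccccccccc}
$c$&Config.&$FS$&$F$&$S_c$&$I$&$n_c$&$O_{ll}$&$O_{ls}$&$E_c-M_p$ (MeV)\\ \hline
1&1&[4]&[22]&0&0&1&28&0&228\\
2&8&[4]&[31]&1&1&2&64/3&0&457\\
3&3, 6&[31]&[31]&0&1&3&8&0&957\\
4&11, 15&[31]&[22]&1&0&1&28/3&0&918\\
5&12, 16&[31]&[31]&1&1&1&16/3&0&1034\\ \hline
6&1&[4]&[22]&0&1/2&1/2&14&14&622\\
7&9&[4]&[31]&1&1/2&1/2&14&22/3&777\\
8&2, 5&[31]&[211]&0&1/2&3/4&8&8&1037\\
9&4, 7&[31]&[31]&0&1/2&3/4&8&0&1197\\
10&10, 14&[31]&[211]&1&1/2&3/4&6&22/3&1108\\
11&11, 15&[31]&[22]&1&1/2&1/2&14/3&14/3&1200\\
12&13, 17&[31]&[31]&1&1/2&1/4&10/3&2&1292\\
\end{tabular}
\end{ruledtabular}
\end{table}

The vector $e_4-e_5$ is the sum of $e_4-\bar e$, of orbital symmetry $[31]$ and squared length $3/4$, and $\bar e-e_5$, of symmetry $[4]$ and squared length $5/4$. Let $x_c=1/(E_c-M_p)$ for orbital symmetry $[31]$. Write $x=a+b$, where $a$ is supported on the $[4]_{FS}$ channels and $b$ on the $[31]_{FS}$ channels. Let $b'$ be the analogue of $b$ for orbital symmetry $[4]$, where $[4]_{FS}$ is Pauli forbidden. For any set of amplitudes put $R(x)=\sum_cx_c\Pi_c$.

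The model state $|N\rangle+(M_p-H_5)^{-1}\hat T|N\rangle$ then becomes, after normalization,
\begin{align}
|p\rangle&=\sqrt{1-P}\,|N\rangle+\eta\sqrt P\,|5\rangle,\label{proton}\\
|5\rangle&=\frac{2}{3\sqrt W}\,\mathcal A\sum_j\frac1{\sqrt2}\Big[\,|e_4-\bar e,j\rangle R(x)+|\bar e-e_5,j\rangle R(b')\Big]\sigma_4^j|N\rangle .
\label{five}
\end{align}
Here $P$ is the five-quark probability and $\mathcal A=\frac12(1-\sum_{i\le3}P_{i4})$ antisymmetrizes the quarks. The constant $W$ is found below.

On these states $\mathcal A^\dagger\mathcal A=1-\sum_iP_{i4}$. The color trace gives 3 for the direct term and 1 for each exchange. For a color-blind operator symmetric in the quarks, we may therefore drop color and insert
\begin{equation}
3\Big(1-\frac13\sum_{i\le3}P_{i4}\Big)=4(1-\mathcal S),
\label{color}
\end{equation}
where $\mathcal S$ symmetrizes the four quarks in orbit, spin and flavor. From now on $P_{i4}$ exchanges spin and flavor only.

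On states symmetric in the first three quarks, $P_{i4}R(a)=R(a)$ and $\sum_{i\le3}P_{i4}R(b)=-R(b)$. The projector $1-\mathcal S$ thus turns the bracket in Eq.~(\ref{five}) into $\sum_ie_i\Phi_i$, where $\epsilon=b'-b$ and
\begin{equation}
\Phi_{i\le3}=-\tfrac14P_{i4}R(x)+\tfrac14R(\epsilon),\qquad
\Phi_4=\tfrac34R(x)+\tfrac14R(\epsilon),\qquad
\Phi_5=-R(b').
\label{Phi}
\end{equation}
For a symmetric spin-flavor operator $O$ the same two identities give
\begin{equation}
\frac23\sum_{i=1}^5\lla\Phi_i^\dagger O\Phi_i\rra
=\frac12\lla R(a)OR(a)\rra+\frac13\lla R(b)OR(b)\rra+\frac56\lla R(b')OR(b')\rra .
\label{weights}
\end{equation}
Accordingly we define
\begin{equation}
w_c^{(k)}=n_c\Big(\frac12a_c^k+\frac13b_c^k+\frac56b_c'^{\,k}\Big),\qquad k=1,2 .
\end{equation}
Taking $O=1$ in Eq.~(\ref{weights}), with a factor 3 from the sum over $j$, shows that $|5\rangle$ is normalized when $W$ has the value below. The sea asymmetry follows from Eq.~(\ref{basic}):
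\begin{equation}
W=\sum_c(2S_c+1)w_c^{(2)},\qquad
\bar d-\bar u=\frac PW\sum_c(2S_c+1)w_c^{(2)}(\pi_c^d-\pi_c^u).
\label{asym}
\end{equation}

We can now identify the two sets of Ref.~\cite{WLAX}. The pair is created with zero angular momentum, so $\bm L$ and the spin of quark 4 couple to $1/2$. Adding the spin of $|N\rangle$ gives $J=0$ with probability $1/4$, and $J=0$ requires $S_c=1$. Since $S_c=1$ has total probability $3/4$, its weight $2S_c+1=3$ in Eq.~(\ref{asym}) splits into 1 for $J=0$ and 2 for $J=1$. Set I keeps the first part and Set II the second. The model Hamiltonian does not depend on $J$, so its state contains both.

\subsection{Formalism for the axial charges}
\label{axial}

The flavor contributions are $\Delta f=\langle p|A_f|p\rangle$, with $A_f=\int d^3x:\!\bar\psi_f\gamma^3\gamma_5\psi_f\!:$. The charges are
\begin{equation}
g_A^{(3)}=\Delta u-\Delta d,\qquad g_A^{(8)}=\Delta u+\Delta d-2\Delta s,\qquad g_A^{(0)}=\Delta u+\Delta d+\Delta s .
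\end{equation}
With $\Sigma^z=\gamma^0\gamma^3\gamma_5$ and $\bm n=\bm p/p$, the spinors (\ref{spinors}) give
\begin{align}
u_\pm^\dagger\Sigma^zu_\pm&=s(\bm p)\equiv\frac mE\,\sigma^z+\Big(1-\frac mE\Big)n^z\,\bm\sigma\cdot\bm n,\label{even}\\
u_+^\dagger\Sigma^zu_-&=\frac{[\bm\sigma\cdot\bm p,\sigma^z]}{2E}.\label{odd}
\end{align}
Spin counting replaces Eq.~(\ref{even}) by $\sigma^z$ and Eq.~(\ref{odd}) by zero.

Let $\langle\cdots\rangle_\ell$ be the average with weight $p^{2\ell}e^{-p^2/\lambda^2}d^3p$. Put $\mu_\ell=\langle m/E\rangle_\ell$ and $z=m^2/2\lambda^2$. The substitution $p=m\sinh(t/2)$ expresses these averages through modified Bessel functions of $z$:
\begin{equation}
\mu_0=\frac{(2z)^{3/2}e^z}{\sqrt\pi}(K_1-K_0),\qquad
\mu_1=\frac{(2z)^{5/2}e^z}{3\sqrt\pi}\Big[\frac{K_1}z-2(K_1-K_0)\Big].
\end{equation}
A single particle has $\lambda^2=2\omega_3^2/3$ in $\phi_3$ and $\lambda^2=4\omega_5^2/5$ in $\phi_5$. The radial factors we need are
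\begin{align}
r_N&=\frac13+\frac23\,\mu_0\Big(\frac{3m^2}{4\omega_3^2}\Big),\qquad
r_\ell=\frac13+\frac23\,\mu_\ell\Big(\frac{5m^2}{8\omega_5^2}\Big),\nonumber\\
v&\equiv v[1/E]=C_{35}\Big(\frac53\Big)^{3/4}\frac{\omega_5}m\,\mu_1\Big(\frac{m^2}{2\omega_5^2}\Big),
\label{radial}
\end{align}
where $m$ is the mass of flavor $f$. The three-quark matrix element is $r_N\Delta f_0$, with $\Delta f_0=(4/3,-1/3,0)$ for $f=(u,d,s)$. Three contributions remain.

{\it Quarks in the five-quark state.} Split $\xi$ into its component along the unit vector $\sqrt{5/4}\,(e_i-\frac15\sum_ke_k)$ and the remainder. The first part puts particle $i$ in a $P$ wave, and the second leaves it in an $S$ wave. For any function $O(\bm p_i)$, therefore,
\begin{equation}
\langle\xi,j|O(\bm p_i)|\zeta,l\rangle=\Big(\xi\cdot\zeta-\frac54\xi_i\zeta_i\Big)\delta_{jl}\langle O\rangle_0+\frac{15}4\xi_i\zeta_i\langle n^jn^lO\rangle_1 .
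\label{orb}
\end{equation}
This is symmetric in $j$ and $l$. By cyclicity of $\mathrm{Tr}_4$, the two vertex matrices combine into $\sigma_4^l\sigma_4^j$, whose symmetric part is $\delta_{jl}$. Only the angular averages $\langle s\rangle_\ell=r_\ell\sigma^z$ survive.

Define the quadratic forms
\begin{equation}
g_f(x)=\lla R(x)\sigma_4^zF_4^fR(x)\rra,\qquad
G_f(x)=\sum_{i=1}^4\lla R(x)\sigma_i^zF_i^fR(x)\rra .
\label{forms}
\end{equation}
A form with two arguments denotes the associated symmetric bilinear form. The quarks contribute $[r_0Q_f+(r_1-r_0)Q_f']/W$ to $\langle5|A_f|5\rangle$, where Eqs.~(\ref{weights}) and (\ref{Phi}) give
\begin{align}
Q_f&=\frac12G_f(a)+\frac13G_f(b)+\frac56G_f(b'),\label{Q}\\
Q'_f&=\frac56\sum_{i=1}^4\lla\Phi_i^\dagger\sigma_i^zF_i^f\Phi_i\rra
=\frac58g_f(x)+\frac5{12}g_f(x,\epsilon)+\frac5{96}G_f(\epsilon).\label{Qp}
\end{align}

{\it The antiquark.} The antiquark is a hole, so $A_f$ acts on the pair matrix as $M\to-MsF^f$. By Eq.~(\ref{orb}), it is in an $S$ wave for orbital symmetry $[31]$ and in a $P$ wave for symmetry $[4]$, and the two do not interfere. Moving the vertex matrices around the trace gives, in the two cases,
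\begin{equation}
-\frac{r_0}3\sum_j\sigma^j\sigma^z\sigma^j=\frac{r_0}3\sigma^z,\qquad
-\langle\bm\sigma\cdot\bm n\;s\;\bm\sigma\cdot\bm n\rangle_1=\Big(r_1-\frac23\Big)\sigma^z .
\end{equation}
By Eq.~(\ref{basic}), the antiquark contributes $[r_0H_f/3+(r_1-r_0/3-2/3)H_f']/W$, with
\begin{equation}
H_f=\sum_c(2S_c-1)\pi_c^fw_c^{(2)},\qquad
H'_f=\frac56\sum_c(2S_c-1)\pi_c^fn_cb_c'^{\,2}.
\label{H}
\end{equation}

{\it The transition term.} Equation~(\ref{odd}) is a pair operator with $K=1/E$ and $M^j=\frac12[\sigma^j,\sigma^z]F^f$. Its action on $|N\rangle$, projected on the $P$ shell, is $v$ times the antisymmetrized sum in Eq.~(\ref{five}) with unit amplitudes and $\sigma^j$ replaced by $M^j$. In the overlap with $|5\rangle$, cyclicity of the trace produces $\sum_jM^j\sigma^j=-2\sigma^zF^f$. Equations~(\ref{basic}) and (\ref{color}) and the bilinear version of Eq.~(\ref{weights}) then give
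\begin{equation}
\langle5|A_f|N\rangle=\frac{2}{3\sqrt W}\cdot\frac34\cdot(-2)\,vY_f=-\frac{vY_f}{\sqrt W},\qquad
Y_f=\sum_c(2S_c-1)\pi_c^fw_c^{(1)} .
\label{Y}
\end{equation}

Collecting the terms, we obtain
\begin{equation}
\boxed{\;\Delta f=(1-P)\,r_N\Delta f_0+\frac PW\,X_f-2\eta\,v\,Y_f\sqrt{\frac{P(1-P)}W}\;}
\label{main}
\end{equation}
with
\begin{equation}
X_f=r_0\Big(Q_f+\frac{H_f}3\Big)+(r_1-r_0)Q'_f+\Big(r_1-\frac{r_0}3-\frac23\Big)H'_f .
\label{X}
\end{equation}
This is the exact expectation value of $A_f$ in the state (\ref{proton}). No expansion in $P$ or in $p/m$ has been made.

\subsection{Spin-flavor matrix elements}
\label{traces}

It remains to find $n_c$, $g_f$ and $G_f$. The state produced by $R(x)$ is symmetric in the first three quarks, so it can be expanded in octet and decuplet cores times quark 4.

Suppose a spin-$1/2$ core and the quark have amplitudes $y_0$ and $y_1$ for total spin 0 and 1. Then $R=\frac14[y_0+3y_1+(y_1-y_0)\bm\sigma_{\rm core}\cdot\bm\sigma_4]$. The trace $2\,\mathrm{Tr}_4\,R\sigma^zR$ equals $t_+$ for the core spin and $t_-$ for the quark spin, where
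\begin{equation}
t_\pm(y)=2y_1(y_1\pm y_0).
\label{t}
\end{equation}
For a spin-$3/2$ core with amplitude $y_*$ in total spin 1, the norm is $3y_*^2$ and the quark spin gives $-y_*^2$. The same rules hold for isospin.

{\it Light pairs.} Between nucleon cores,
\begin{equation}
\sum_{i\le3}P_{i4}=\frac14\Big(3+\bm\sigma_N\cdot\bm\sigma_4+\bm\tau_N\cdot\bm\tau_4+\frac53\,\bm\sigma_N\cdot\bm\sigma_4\;\bm\tau_N\cdot\bm\tau_4\Big).
\end{equation}
For $(S,I)=(0,0),(0,1),(1,0),(1,1)$ this equals $3,-1,-1,5/3$. Its eigenvalues are $3$ on $[4]_{FS}$ and $-1$ on $[31]_{FS}$. The first three states are thus pure, and the last lies in $[4]_{FS}$ with probability $2/3$. The nucleon-core amplitudes are therefore $x_1,x_3,x_4$ and $y=(2x_2+x_5)/3$. The $\Delta$ core has $y_\Delta^2=2(x_2-x_5)^2/9$.

The weight $n_c$ is $2I+1$ times the coefficient of $x_c$ in the nucleon-core amplitude. Equation~(\ref{t}) gives the light-pair parts of $g_f$:
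\begin{align}
g^{(l)}_{u+d}&=2x_4(x_4-x_1)+6y(y-x_3)-3y_\Delta^2,\nonumber\\
g^{(l)}_{u-d}&=4y^2-4y(x_3+x_4)+2x_1y+2x_3x_4+y_\Delta^2 .
\label{gl}
\end{align}

{\it Strange pairs.} In the basis $(Ns,\Lambda q,\Sigma q)$, the isoscalar factors of $\bm8\otimes\bm3$ can be taken as $(\sqrt6,1,3)/4$ for $\bm3=[211]$, $(2,\sqrt6,-\sqrt6)/4$ for $\bar{\bm6}=[22]$, and $(\sqrt6,-3,-1)/4$ for $\bm{15}=[31]$. The octet-core amplitudes for total spin $S$ are then
\begin{equation}
N_S=\frac{3y_3+2y_6+3y_{15}}8,\quad
\Lambda_S=\frac{\sqrt6}{16}(y_3+2y_6-3y_{15}),\quad
\Sigma_S=\frac{\sqrt6}{16}(3y_3-2y_6-y_{15}).
\end{equation}
Here $(y_3,y_6,y_{15})$ is $(x_8,x_6,x_9)$ for $S=0$ and $(x_{10},x_{11},(2x_7+x_{12})/3)$ for $S=1$. The $\Sigma^*$ core has $y_*^2=(x_7-x_{12})^2/12$. The weight $n_c$ is twice the coefficient of $x_c$ in $N_S$, and
\begin{align}
g_s&=2t_-(N),\qquad g^{(s)}_{u+d}=2\big[t_-(\Lambda)+t_-(\Sigma)-y_*^2\big],\nonumber\\
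g^{(s)}_{u-d}&=2\big[t_-(\Lambda)-\tfrac13t_-(\Sigma)+\tfrac13y_*^2\big].
\label{gs}
\end{align}
The full forms are $g_{u\pm d}=g^{(l)}_{u\pm d}+g^{(s)}_{u\pm d}$.

{\it The forms $G_f$.} A symmetric operator does not connect $[4]_{FS}$ with $[31]_{FS}$. Hence $G_f(x)=G_f(a)+G_f(b)$, and permutation symmetry gives $G_f(a)=4g_f(a)$. To find $G_f(b)$ we may choose $x_2=x_5$ and $x_7=x_{12}$, which removes the decuplet cores. The difference $G_f-g_f$ is then the octet-core contribution:
\begin{align}
G_s-g_s={}&2t_+(\Lambda)-\tfrac23t_+(\Sigma),\nonumber\\
G_{u-d}-g_{u-d}={}&\tfrac53\big[4y^2+4y(x_3+x_4)+2x_1y+2x_3x_4\big]\nonumber\\
&+\tfrac{10}3t_+(N)+\tfrac{16}9t_+(\Sigma)+\tfrac83t_+(\Lambda,\Sigma).
\end{align}
We used the SU(6) strange spins $1$ and $-1/3$ of $\Lambda$ and $\Sigma$. The isovector couplings are $5/3$ for $p$, $4/3$ for $\Sigma^+$ and $2/\sqrt3$ for $\Lambda\Sigma^0$. In our phases the sign of the last term is fixed by the absence of an $x_6x_{10}$ term, which would connect $[4]_{FS}$ with $[31]_{FS}$.

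Subtracting $G_f(a)$ and restoring independent amplitudes, we find
\begin{align}
G_{u-d}={}&8x_2^2+\tfrac{16}3x_1x_2+\tfrac83\big[x_5^2+x_5(x_3+x_4)+2x_3x_4\big]+\tfrac53x_7(x_7+x_6)\nonumber\\
&+\tfrac1{24}\big[45x_{10}^2+12x_{11}^2+13x_{12}^2+36x_{10}x_{11}-6x_{10}x_{12}+20x_{11}x_{12}\nonumber\\
&\qquad+6x_8(9x_{10}+x_{12})+x_9(6x_{10}+40x_{11}+14x_{12})\big],\label{G3}\\
G_s={}&x_7(x_7-x_6)+\tfrac18\big[3x_{10}^2+4x_{11}^2+3x_{12}^2+12x_{10}x_{11}+6x_{10}x_{12}-4x_{11}x_{12}\nonumber\\
&\qquad-6x_8(x_{10}+x_{12})-x_9(6x_{10}+8x_{11}-2x_{12})\big],\label{Gs}\\
G_{u+d+s}={}&4\sum_{S_c=1}n_cx_c^2 .\label{G0}
\end{align}
The last line holds because the singlet operator is twice the four-quark spin.

There are two checks. When all $x_c=1$, the forms reduce to $G_f=24\Delta f_0$ and $g_f=0$, as they must for $R=1$. Also, the diagonal element of a $J=1$ configuration with $S_c=1$ is the coefficient of $x_c^2$ in $G_f$, divided by $6n_c$, minus $\pi_c^f/3$. This reproduces the Set II spin entries of configurations 8--17 in Table II of Ref.~\cite{WLAX}.

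\section{Numerical results}
\label{num}

We keep the energy parameters of Refs.~\cite{AS12,WLAX}:
\begin{equation}
E_c=E_0+\delta_c-C^\pi O_{ll}-C^KO_{ls}.
\end{equation}
Here $E_0=2127$ MeV, and $\delta_c$ is 240 MeV for a strange pair and zero otherwise. The numbers $O_{ll}$ and $O_{ls}$ are the expectation values of the flavor-spin interaction $\sum\bm\lambda_i\cdot\bm\lambda_k\,\bm\sigma_i\cdot\bm\sigma_k$~\cite{GR} over light-light and light-strange pairs.\footnote{For one pair the operator is $4P^{FS}-2P^F-\frac43P^S+\frac23$, so the Young diagrams fix $O_{ll}+O_{ls}$. In $uuds$ the three light quarks give $14$, $2$ and $-2$ in the states $[3]$, $[21]_{S=1/2}$ and $[21]_{S=3/2}$. The probability of $[3]$ is 1 in channels 6 and 7, and $2n_c/3$ in channels 8--12. By Eq.~(\ref{Gs}), that of $[21]_{S=3/2}$ is $1/2$, $1/3$ and $1/6$ in channels 10--12.}

The $S$-wave strengths are $(C^\pi,C^K)=(29,20)$ MeV and the $P$-wave strengths are $(45,30)$ MeV. In the $[4]_{FS}$ channels they enter with weights $2/3$ and $1/3$. In the $[31]_{FS}$ channels we use the $S$-wave strengths for both orbital symmetries, so that $b'=b$. The resulting denominators are in Table~\ref{chan}.

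To test these inputs, replace the weight 3 in Eq.~(\ref{asym}) by 1 or by 2 and impose $\bar d-\bar u=0.118$. All the Set I and Set II probabilities of Ref.~\cite{WLAX} are then recovered to within $0.001$.

For the complete state we find $W=42.42$ GeV$^{-2}$ and $\bar d-\bar u=0.156\,P$. The measured asymmetry therefore requires
\begin{equation}
P=0.756\pm0.077 .
\end{equation}
The other coefficients are in Table~\ref{coef}.

\begin{table}[t]
\caption{Coefficients in Eqs.~(\ref{main}) and (\ref{X}). The unit is GeV$^{-1}$ for $Y_f$ and GeV$^{-2}$ for the others.}
\label{coef}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$f$&$Q_f$&$Q'_f$&$H_f$&$H'_f$&$Y_f$\\ \hline
$u$&$54.65$&$4.916$&$1.372$&$-1.300$&$-0.227$\\
$d$&$-18.44$&$-5.029$&$-7.548$&$0.339$&$-1.036$\\
$s$&$-0.330$&$-0.269$&$-0.364$&$-0.094$&$-0.153$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Two features appear before any radial parameter is chosen. First, spin counting ($r_N=r_\ell=1$, $v=0$) gives $g_A^{(3)}=1.76$ in the complete state. The reduction below $5/3$ found in Ref.~\cite{WLAX} thus comes from omitting part of the state and the interference terms.

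Second, the transition term acts mainly on the $d$ quark. For degenerate energies one has $Y_f\propto\Delta f_0$, which merely rescales the SU(6) values. The hyperfine interaction lowers channel 1 far below the others, and this channel contains only a $d\bar d$ pair.

We take $m=340$ MeV and $m_s=460$ MeV, and choose $\eta=-1$ for the reason given in Sec.~\ref{sign}. Table~\ref{parts} gives the radial factors and the three terms of Eq.~(\ref{main}) for two choices of oscillator parameters. Table~\ref{res} compares the totals with experiment (EXP), lattice QCD (LQCD), the unquenched quark model (UQM), chiral effective theory ($\chi$PT) and the cloudy bag model (CBM).

\begin{table}[t]
\caption{Radial factors and the three terms of Eq.~(\ref{main}) at $P=0.756$.}
\label{parts}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
Set&$f$&$r_N$&$r_0$&$r_1$&$v$&three-quark&five-quark&transition\\ \hline
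A&$u$&0.887&0.685&0.610&0.340&$0.288$&$0.673$&$-0.010$\\
 &$d$&0.887&0.685&0.610&0.340&$-0.072$&$-0.251$&$-0.046$\\
 &$s$&--&0.753&0.679&0.317&$0$&$-0.005$&$-0.006$\\ \hline
B&$u$&0.677&0.657&0.584&1.004&$0.220$&$0.646$&$-0.030$\\
 &$d$&0.677&0.657&0.584&1.004&$-0.055$&$-0.241$&$-0.137$\\
 &$s$&--&0.725&0.650&0.947&$0$&$-0.005$&$-0.019$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[t]
\caption{Flavor contributions and axial charges. Entries not quoted from a reference are formed from its other entries. The $\chi$PT, CBM and first LQCD rows use the values tabulated in Ref.~\cite{WLAX}.}
\label{res}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
&$\Delta u$&$\Delta d$&$\Delta s$&$g_A^{(3)}$&$g_A^{(8)}$&$g_A^{(0)}$\\ \hline
Set A&0.951&$-0.369$&$-0.012$&1.320&0.605&0.570\\
Set B&0.836&$-0.433$&$-0.024$&1.269&0.452&0.379\\ \hline
Set I~\cite{WLAX}&0.883&$-0.213$&$0.015$&1.096&0.640&0.685\\
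Set II~\cite{WLAX}&0.710&$-0.225$&$-0.020$&0.935&0.525&0.465\\
UQM~\cite{UQM}&1.098&$-0.417$&$-0.005$&1.515&0.691&0.676\\
$\chi$PT~\cite{ChPT}&0.90&$-0.38$&$-0.007$&1.27&0.53&0.51\\
CBM~\cite{CBM}&0.83&$-0.44$&$-0.02$&1.27&0.42&0.37\\ \hline
EXP~\cite{PDG,COMPASS}&0.84(2)&$-0.43(2)$&$-0.09(2)$&1.275(1)&0.585(25)&0.32(7)\\
LQCD~\cite{ETM20}&0.864(16)&$-0.426(16)$&$-0.046(8)$&1.290&0.530&0.392\\
LQCD~\cite{ETM26}&0.86&$-0.40$&&1.263(43)&&\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Set A}

Set A uses $\omega_3=246$ MeV and $\omega_5=600$ MeV, the compact five-quark option of Ref.~\cite{AS13}. No continuous parameter is adjusted to spin data. Both nonsinglet charges come out within $4\%$ of the empirical values, whereas Sets I and II miss $g_A^{(3)}$ by $14\%$ and $27\%$. The singlet charge is still too large, because the small overlap $C_{35}=0.346$ suppresses the transition term.

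The other option of Ref.~\cite{AS13}, $\omega_5=225$ MeV, gives $g_A^{(3)}\simeq1.6$. The axial charge therefore favors a compact five-quark component.

\subsection{Set B}

Set B uses one oscillator parameter for both components. We choose $\omega_3=\omega_5=2m$, which reproduces $g_A^{(3)}$ to $0.5\%$. Momentum scales of this size are also used in relativistic three-quark models~\cite{CC}. The quantities $\Delta u+\Delta d$ and $\Delta s$ then follow without further adjustment.

The values of $\Delta u$, $\Delta d$ and $g_A^{(0)}$ agree with experiment within its errors, and $\Delta s$ is negative. The largest deviation of a flavor contribution from Ref.~\cite{ETM20} is $0.028$. It is $0.21$ for Set I, $0.20$ for Set II and $0.23$ for the unquenched quark model. The meson-cloud calculations~\cite{CBM,ChPT}, which are also matched to $g_A^{(3)}$, reach a comparable $0.04$--$0.05$.

The octet charge is less satisfactory. It lies $0.13$ below the value extracted with SU(3) symmetry and $0.08$ below that of Ref.~\cite{ETM20}, and Set II is closer to both. Similarly, $\Delta u+\Delta d=0.40$ is below the recent lattice value $0.458(16)$~\cite{ETM26}.

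The results depend only weakly on the five-quark probability. For Set B, Eq.~(\ref{main}) reads
\begin{align}
\Delta u&=0.903-0.049P-0.070\sqrt{P(1-P)},\nonumber\\
\Delta d&=-0.226-0.092P-0.319\sqrt{P(1-P)},\nonumber\\
\Delta s&=-0.007P-0.045\sqrt{P(1-P)}.
\end{align}
Over the whole range $0.30\le P\le0.83$, $\Delta u$ stays between $0.83$ and $0.86$, $\Delta d$ between $-0.44$ and $-0.40$, and $\Delta s$ between $-0.026$ and $-0.022$. The experimental error of $\bar d-\bar u$ changes no flavor contribution by more than about $0.01$.

\subsection{The sign of the coupling and the model dependence}
\label{sign}

The need for the transition term does not depend on the radial parameters. Table~\ref{coef} gives, in GeV$^{-2}$,
\begin{equation}
X_u=50.62\,r_0+3.62\,r_1+0.87,\qquad X_d=-16.04\,r_0-4.69\,r_1-0.23 .
\end{equation}
Since $m/E$ decreases with $p$, we have $0<r_1\le r_0$. It follows that $0.39X_u+X_d=3.70\,r_0-3.28\,r_1+0.11$ is positive. The same combination is positive in the three-quark term. Because $Y_u$ and $Y_d$ are negative, it is also positive in the transition term when $\eta=+1$. Thus, for all $P$, $m$, $\omega_3$ and $\omega_5$,
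\begin{equation}
0.39\,\Delta u+\Delta d>0\qquad\text{if }\eta=+1\text{ or the transition term is omitted.}
\label{bound}
\end{equation}
Experiment gives $-0.10(3)$ for this combination, and the lattice results~\cite{ETM20,ETM26} give $-0.09$ and $-0.07$.

With the energies of Table~\ref{chan}, the data therefore require the transition term and $\gamma<0$. By Eq.~(\ref{T}), this is the sign of a scalar field that lowers the constituent mass. It suggests an origin in the $\sigma$ field, which is used for pair creation in Refs.~\cite{MSZ,HSWZ}.

Equation~(\ref{main}) is exact within the model, but the comparison with data has three limitations.

(i) The constituent quarks carry a pointlike one-body current. We include neither gluonic contributions to the singlet charge nor its scale dependence. A sufficiently large flavor-singlet correction would evade Eq.~(\ref{bound}).

(ii) The results are sensitive to the small denominator of channel 1. Lowering $E_0$ by 50 MeV gives $P\simeq0.55$ and changes the Set B transition term in $\Delta d$ from $-0.14$ to $-0.21$. We have not refitted $E_0$ or the hyperfine strengths.

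(iii) At $P\simeq0.76$ the omission of seven-quark components is not controlled. The axial charges alone are described as well with $P=0.3$--$0.5$, but the model then accounts for only $40$--$65\%$ of the sea asymmetry.

\section{Summary}
\label{conc}

We have derived the expectation value of the Dirac axial current in the complete three- plus five-quark proton state of the E$\chi$CQM. The result, Eq.~(\ref{main}), includes both angular momentum couplings, all interference among the 17 configurations, the spinor factors and the transition between the two Fock sectors.

These terms change the explanation of the axial charges in the model. Five-quark components alone do not reduce $g_A^{(3)}$; the reduction comes from relativistic quark motion. The large negative $\Delta d$ comes from the five-quark terms together with the annihilation of the $d\bar d$ pair in the lowest configuration by the current. The same annihilation process supplies most of $\Delta s$ in Set B.

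With one oscillator parameter adjusted to $g_A^{(3)}$ and a negative pair-creation coupling, all three flavor contributions lie within about $0.03$ of physical-point lattice QCD, and $g_A^{(0)}=0.38$. The low octet charge, and the large five-quark probability required by $\bar d-\bar u$, remain to be explained.

\end{document}
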